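# The barrier to nucleation of a non-critical phase follows the equation of state near an Ising critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a nucleus of a new phase in a nearest-neighbour Ising model close to its critical point. For every finite core and every dimension $d\ge2$, we prove that one constant $C$ fixes the profile, the size and the free energy of the nucleus. The profile is asymptotically $C$ times the correlation function at all large distances, including in a field and in the coexisting phases. The size is $C$ times the susceptibility, and the leading singular part of the barrier is $-C$ times the magnetisation. This determines the unknown functions in Sear's scaling theory. It also shows that the barrier has no minimum at the critical point when $C\neq0$. The proof includes a bound $o(|t|^{1/2})$ on the singularity of the three-dimensional energy density, on both sides of the transition.

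## I. Introduction

A fluid that is about to crystallise may also be close to a critical point. Solutions of globular proteins are the standard example. The nucleus of the new phase then has a small core and a fringe that extends over a correlation length, and critical fluctuations in the fringe change the nucleation barrier $\Delta F^*$.

Sear [1] argued from scale invariance that the fringe has the shape of the bulk correlation function. He inferred that the size $m^*$ of the nucleus diverges as the susceptibility, and that the barrier contains a term
$$\Delta F_S^*=|t|^\beta\,Y_\pm(h/|t|^{\beta\delta}).$$
Here $t$ is the reduced temperature and $h$ is the field. The functions $Y_\pm$ were left undetermined, and a minimum of the barrier at the critical point was suggested. Below we derive all three laws for the Ising model, without a scaling hypothesis, and we find $Y_\pm$.

The subject began with simulations by ten Wolde and Frenkel [2], followed by mean-field theory [3]. Later numerical work found no optimum at the critical point itself [4]. The small-particle expansion for colloids [5] postulates that a small inclusion acts as a sum of scaling operators. Proportionality to the magnetisation is what that postulate would lead one to expect.

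The closest rigorous work we know concerns $h=0$ and $t\ge0$. Aizenman and Duminil-Copin [6] proved a mixing property of random currents by counting connected points on many scales, and we borrow this idea. Panis [7] used their result to construct the incipient infinite cluster, and noted that the tool is unavailable in the ordered phase. Cai, Guo, Li and Zeng [8] obtained ratio limits and a capacity at the critical point.

We go beyond this work in two ways. First, we control the truncated response uniformly in a full neighbourhood of the critical point, even beyond the correlation length. Second, we prove that the energy singularity is weaker than that of the magnetisation in three dimensions, which scaling theory reads off from numerical exponents. This second step builds on the hyperscaling estimate of Li, Mei and Xia [9].

## II. Theory for a nucleus with an arbitrary finite core

The spins $\sigma_x=\pm1$ on $\mathbb Z^d$ have weight $\exp(K\sum_{\langle xy\rangle}\sigma_x\sigma_y+h\sum_x\sigma_x)$, and $t=K_c/K-1$. For $h=0$ and $t<0$, averages are taken in one of the two pure phases. We write
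$$m=\langle\sigma_0\rangle,\qquad G(x)=\langle\sigma_0;\sigma_x\rangle,\qquad \chi=\sum_xG(x),\qquad u=\langle\varepsilon_0\rangle,$$
where $\varepsilon_y=\sigma_y\sigma_{y+e_2}$ and the semicolon denotes a covariance. A subscript $c$ denotes the critical point.

The core is described by a Boltzmann factor $W\ge0$, not identically zero, that depends on finitely many spins. This allows frozen spins, local fields and arbitrary local interactions. In units of $kT$, the barrier, the profile and the size are
$$\Delta F^*=-\ln\langle W\rangle,\qquad m_n(r)=\frac{\langle W;\sigma_r\rangle}{\langle W\rangle},\qquad m^*=\sum_r m_n(r).$$

**Theorem.** *For every $d\ge2$ and every core, the limit*
$$C=\lim_{|r|\to\infty}\frac{\langle W\sigma_r\rangle_c}{\langle W\rangle_c\,G_c(r)}$$
*exists. As $(t,h)\to(0,0)$ along any path,*
$$m_n(r)=[C+o(1)]\,G(r)\qquad\text{if }|r|\to\infty\text{ at any rate},\tag{1}$$
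$$m^*=[C+o(1)]\,\chi,\tag{2}$$
$$\Delta F^*=\Delta F^*_c-Cm+o\big(|m|+|t|^{1/2}\big).\tag{3}$$
*For $t\le0$ the error in (3) is $o(|m|)$.*

By spin reversal we may take $h\ge0$, with the plus phase at $h=0$.

### A. Results taken from the literature

Let $|x|$ be the maximum norm, $\Lambda_R=\{|x|\le R\}$, $g(r)=G_c(\lfloor r\rfloor e_1)$ and $\chi_R=\sum_{\Lambda_R}G_c$. The sign $\lesssim$ hides a constant factor. We use the Griffiths, FKG, GHS and Lebowitz inequalities, together with the following facts.

**(a)** The Gibbs state is unique for $h>0$, and for $h=0$ with $K\le K_c$ [10–12]. Hence $g(r)\to0$, and local averages are continuous at the critical point. Away from that point $\chi$ is finite [13,14]. Also $\sum_{|x|=R}G_c(x)\gtrsim1$ [15], and $m\gtrsim|t|^{1/2}$ for small $t<0$ [13].

**(b)** $G(x+y)\ge G(x)G(y)$ [16]. By Ref. [17], $G(x+e_1)\le G(x)$ if $x_1\ge0$, and $G(x+e_1+e_i)\le G(x)$ if $i\ne1$ and $x_1+x_i\ge0$. Also $g(\|x\|_1)\le G_c(x)\le g(|x|)$, so $r^dg(r)\lesssim\chi_r$.

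**(c)** The Fourier transform satisfies $\hat G(p)\lesssim|p|^{-2}$ for all $h$ [18]. In $d=3$, $g(r)\lesssim1/r$, and $\chi_R/R^2\lesssim\chi_r/r^2$ for $1\le r\le R$ [6, Theorem 5.6].

**(d)** In a zero-field ferromagnet, the fourth cumulant of four spins is a nonincreasing function of every coupling [19].

**(e)** For $d\ge4$, $m(K_c,h)\lesssim h^{1/3}|\ln h|$ [11]. For $d=3$,
$$m(K_c,h_R)\lesssim g(R)^{1/2},\qquad h_R=R^{-3}g(R)^{-1/2}.$$
This is part of Proposition 1.3 of Ref. [9]. Its hypothesis, $\sum_{\Lambda_R}G_c^2\lesssim R^3g(R)^2$, is a theorem of Huang quoted there.

Facts (c)–(e) are needed only in Section III.

### B. Random currents

Take a finite graph with couplings $J_e\ge0$, and represent the field by edges to a ghost spin. A current $n$ assigns nonnegative integers to the edges and has weight $\prod_e J_e^{n_e}/n_e!$. Its sources are the non-ghost vertices of odd total current. Lists of sources are read modulo 2.

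Let $M^{A,B}$ be the product weight of currents $n_1,n_2$ with sources $A,B$, where only $n_1$ may use ghost edges. We normalise its total mass to $\langle\sigma_A\rangle_h\langle\sigma_B\rangle_0$, with $\sigma_A=\prod_{x\in A}\sigma_x$. Connections and clusters $\mathcal C(y)$ refer to non-ghost edges with $n_1+n_2>0$.

We use two standard rules [6,12].

* *Switching.* On the event $y\leftrightarrow z$, adding $y,z$ to both source lists preserves the weight of every event determined by $n_1+n_2$.
* *Factorisation.* Given $\mathcal C(y)=T$, the currents outside $T$ are those of the induced graph $T^c$. In particular,
$$M^{A,B}[\mathcal C(y)=T]=M^{A\cap T,B\cap T}[\mathcal C(y)=T]\,\langle\sigma_{A\setminus T}\rangle_{T^c,h}\langle\sigma_{B\setminus T}\rangle_{T^c,0}.$$

Fix a vertex $o$. We treat two cases together:

* Case I: $M=M^{o,\emptyset}$ and $\Phi(f)=\langle f\rangle_h$.
* Case II: $h=0$, $M=M^{ox,\emptyset}$ and $\Phi(f)=\langle f\sigma_x\rangle_0$.

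In both cases $M$ has mass $\Phi(\sigma_o)$. With $S_h(y,z)=\langle\sigma_y\sigma_z\rangle_h$, we have
$$M[y\leftrightarrow o]=S_0(o,y)\Phi(\sigma_y),\tag{4}$$
$$M[y\leftrightarrow o,\ z\leftrightarrow o]\le S_h(y,z)\big[S_0(o,y)\Phi(\sigma_z)+S_0(o,z)\Phi(\sigma_y)\big].\tag{5}$$

Equation (4) follows by switching. Inequality (5) adapts Proposition A.3 of Ref. [6]. Switch $o,y$ and factorise over $T=\mathcal C(z)$. The left side becomes
$$S_0(o,y)\Phi(\sigma_y)\,M^{\emptyset,\emptyset}[1-\lambda_1\lambda_2].$$
Here $\lambda_1$ and $\lambda_2$ are the factors by which deleting $T$ multiplies $\Phi(\sigma_y)$ and $S_0(o,y)$. A factor is zero if $T$ contains one of its spins.

By Griffiths' inequalities both factors lie in $[0,1]$, so $1-\lambda_1\lambda_2\le(1-\lambda_1)+(1-\lambda_2)$. After switching $y,z$, the first term contributes $S_0(o,y)S_0(y,z)\Phi(\sigma_z)$. The second contributes $\Phi(\sigma_y)M^{yz,oz}[y\leftrightarrow z]$, which is at most $\Phi(\sigma_y)S_h(y,z)S_0(o,z)$. This proves (5).

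For a set $F$ of edges, the factor $V_F=\exp(-\sum_{pq\in F}J_{pq}\sigma_p\sigma_q)$ deletes $F$. For weights $b\ge0$, put
$$N_o=\sum_yb(y)\mathbf 1[y\leftrightarrow o].$$
Applying (4) to the graph without $F$ gives
$$M[N_o-1;\ n_1+n_2=0\text{ on }F]=\sum_yb(y)\langle V_F\sigma_o\sigma_y\rangle_0\,\Phi(V_F\sigma_y)-\langle V_F\rangle_0\,\Phi(V_F\sigma_o).\tag{6}$$
Restoring the edges continuously, and using the Lebowitz and Griffiths inequalities, gives
$$0\le\Phi(\sigma_y)-\frac{\Phi(V_F\sigma_y)}{\langle V_F\rangle_h}\le\sum_{(p,q):\,pq\in F}J_{pq}S_h(y,p)\Phi(\sigma_q).\tag{7}$$

On the lattice, $\sigma_p\sigma_q=(\cosh K-e^{-K\sigma_p\sigma_q})/\sinh K$. Therefore the $V_F$ span the local functions that are even under spin reversal, and the $\sigma_0V_F$ span the odd ones. The coefficients are smooth in $K$.

Finally we reduce truncated correlations to Case II, by a conditioning familiar from Ref. [11]. On a torus with $h>0$, regard the ghost as an ordinary vertex $\mathfrak g$ of a zero-field graph. Write $\tilde M$ for its current measures, $\mathbb E$ for the average under $\tilde M^{\emptyset,\emptyset}$, and $D$ for the set of sites not connected to $\mathfrak g$.

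For $|A|$ odd, switching gives $\langle\sigma_A;\sigma_x\rangle=\tilde M^{Ax,\emptyset}[x\in D]$. Factorisation then gives
$$G(x)=\mathbb E\langle\sigma_0\sigma_x\rangle_D,\tag{8}$$
where $\langle\cdot\rangle_D$ is the zero-field average with only the edges inside $D$ retained. More generally, if $f$ is odd and supported in $\Lambda_s$, and $x\notin\Lambda_s$, then
$$\langle f;\sigma_x\rangle=\mathbb E\big[\langle f\sigma_x\rangle_D\,\mathbf 1(\Lambda_s\subset D)\big]+O_{f,s}\Big(m\max_{y\in\Lambda_s}G(x-y)\Big).\tag{9}$$

To prove (9), take $f=\sigma_A$. The event $\Lambda_s\subset D$ gives the first term. On its complement, some $z\in\Lambda_s$ is connected to $\mathfrak g$. Condition on $T=\mathcal C(x)$, which contains an odd subset $B$ of $A$. Outside $T$, the event $z\leftrightarrow\mathfrak g$ has weight
$$\langle\sigma_{A\setminus B}\sigma_z\rangle_{T^c,h}\langle\sigma_z\rangle_{T^c,h}\le m.$$
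Each $z$ therefore contributes at most $m\sum_B\langle\sigma_B;\sigma_x\rangle$. Since $\sum_{y\in B}\sigma_y-\sigma_B$ is increasing, FKG gives $\langle\sigma_B;\sigma_x\rangle\le\sum_{y\in B}G(x-y)$, and (9) follows.

### C. Weights spread over many scales

We now choose weights that make $N_o$ close to 1. They are supported in the cone
$$\mathcal K=\{y:\ y_2,\dots,y_d\ge0,\ \ y_1\ge y_2+\dots+y_d\},$$
which is generated by $e_1$ and the vectors $e_1+e_i$.

Call a power of two $L$ *good* if $\chi_{2L}\le c_0L^dg(L)$, for a fixed large $c_0$. Since $\chi_L\gtrsim L$, infinitely many powers of two have $\chi_{2L}>\frac32\chi_L$. These are good, because then
$$\chi_{2L}\le3(\chi_{2L}-\chi_L)\le3|\Lambda_{2L}|\,g(L).$$

For good $L\ge8$, put
$$A_L=\{y\in\mathcal K:L/4\le y_1\le L/2\},\qquad Z_L=\sum_{A_L}G_c,\qquad \psi_L(o)=Z_L^{-1}\sum_{y\in A_L}G_c(y-o).$$
By (b), $Z_L\ge|A_L|g(L)\gtrsim\chi_{2L}$ and $g(L/8)\lesssim g(L)$. Three bounds follow.

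* If $|o|\ge L$, then $\psi_L(o)\le g(|o|/2)/g(L)$.
* For all $o$, $\psi_L(o)\lesssim1$. For $|o|\le L$, the sum is at most $\chi_{2L}$.
* If $|o|\le L/8$, then $|\psi_L(o)-1|\lesssim|o|/L$. A unit step of $o$ changes $O(L^{d-1})$ terms, each at most $g(L/8)$.

Given integers $k\ge8$ and $R\ge1$, choose good scales with
$$L_1\ge kR,\qquad L_{j+1}\ge kL_j,\qquad g(L_{j+1}/8)\le g(L_j)/k.$$
Define
$$a=\frac1k\sum_{j=1}^k\frac{\mathbf 1_{A_{L_j}}}{Z_{L_j}},\qquad \psi=\frac1k\sum_{j=1}^k\psi_{L_j},\qquad Q(o)=2\sum_{y,z}a(y)a(z)G_c(y-o)G_c(z-y).$$
The support of $a$ lies in $\mathcal K\cap\{y_1\ge2R\}$.

For $y\in A_{L_i}$, the three bounds give $\psi(y)\le(k-i)/k+O(1/k)$. For $|o|\le R$, the sum of $a(y)G_c(y-o)$ over $A_{L_i}$ is $[1+O(1/k)]/k$. Summing over $i$,
$$\psi(o)=1+O(1/k),\qquad Q(o)\le1+O(1/k)\qquad(|o|\le R).\tag{10}$$

### D. The fringe

Take any sequence $(K_n,h_n)\to(K_c,0)$ with $h_n>0$, and any sites with $|x_n|\to\infty$. For odd local $f$, consider either of the ratios
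$$\text{(I)}\quad\rho_n(f)=\frac{\langle f\rangle}{m},\qquad\qquad\text{(II)}\quad\rho_n(f)=\frac{\langle f;\sigma_{x_n}\rangle}{G(x_n)}.$$
We show that both converge to one limit $\ell(f)$, independent of the sequence.

By (b), along a subsequence $\rho_n(\sigma_y)\to\varphi(y)\in(0,\infty)$ for every $y$. By uniqueness at $h_n>0$, we may work on tori so large that each fixed ratio changes by $o(1)$.

For (I), divide (4)–(7) by $m$. For (II), apply them in Case II on the graph $D$, average over $D\supset\Lambda_s$, and divide by $G(x_n)$. By (9) and (b), this replaces $\Phi$ by $\rho_n+o(1)$.

Let $n\to\infty$ and then $s\to\infty$. Uniqueness of the critical state makes all the local averages multiplying $\Phi$ tend to their critical values, uniformly in $D\supset\Lambda_s$. The resulting errors vanish, because $0\le\Phi(V_F\sigma_y)\le\Phi(\sigma_y)$.

**Step 1: $\varphi\equiv1$.** For (I) this is translation invariance. For (II), pass to a subsequence and apply a lattice symmetry, so that $x_n$ has nonnegative coordinates and its first coordinate diverges. Then (b) gives $\varphi\ge\varphi(w)$ on $w+\mathcal K$, for every $w$.

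The inequality $M[N_o]^2\le M[1]\,M[N_o^2]$, with (4) and (5), becomes
$$\Big(\sum_yb(y)G_c(y-o)\varphi(y)\Big)^2\le2\varphi(o)\sum_{y,z}b(y)b(z)G_c(y-o)G_c(z-y)\varphi(z).$$
Choose $b(y)=a(y-w)/\varphi(y)$, with $R\ge|o-w|$. Then
$$\psi(o-w)^2\le Q(o-w)\,\varphi(o)/\varphi(w).$$
Letting $k\to\infty$ in (10) gives $\varphi(w)\le\varphi(o)$. Since $o$ and $w$ are arbitrary, $\varphi\equiv\varphi(0)=1$.

**Step 2: convergence.** Take $b=a$. By (4), (5) and (10), for $|o|\le R$ the limiting mean of $(N_o-1)^2$ is at most
$$Q(o)-2\psi(o)+1\lesssim1/k.\tag{11}$$
So the normalised left side of (6) is $O(k^{-1/2})$.

If $F$ lies in $\Lambda_R$, then (7) lets us replace $\rho_n(V_F\sigma_y)$ by $\langle V_F\rangle_c+O_F(g(R))$ on the support of $a$. Also $0\le\langle V_F\sigma_0\sigma_y\rangle_c\le G_c(y)$. Hence
$$\limsup_n\Big|\rho_n(\sigma_0V_F)-\sum_ya(y)\langle V_F\sigma_0\sigma_y\rangle_c\Big|\lesssim_Fk^{-1/2}+g(R).$$
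The sum depends neither on the sequence nor on the type of ratio. It is therefore Cauchy as $k=R\to\infty$, and both ratios converge to its limit. By linearity,
$$\rho_n(f)\to\ell(f)\quad\text{for every odd local }f.\tag{12}$$

Since the sequences were arbitrary, the convergence is uniform for $h>0$. Letting $h\downarrow0$ at fixed $K$ and $x$ extends it to $h=0$, where we read (I) as $\langle f\rangle=[\ell(f)+o(1)]m$.

### E. The size and the barrier

It remains to bound the even part of $W$. The GHS inequality gives
$$\langle\sigma_p\sigma_q;\sigma_x\rangle\le m\,[G(x-p)+G(x-q)],\qquad 0\le u(K,h)-u(K,0)\le m^2.\tag{13}$$

In the random-cluster representation [20], all the edges of $F$ are closed with probability $e^{-K|F|}\langle V_F\rangle$. A single edge $pq$ is open with probability $\frac12(1-e^{-2K})(1+\langle\sigma_p\sigma_q\rangle)$. The measure increases stochastically with $K$ and with each local field. Under such an increase, the first probability falls by at most the sum over $F$ of the rises in the second.

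Apply this to an infinitesimal field at $x$, to the pair $(K,0),(K,h)$, and to the pair $(K,0),(K_c,0)$. With (13), every even $f$ supported in $\Lambda_s$ satisfies
$$|\langle f;\sigma_x\rangle|\lesssim_f m\max_{y\in\Lambda_s}G(x-y),\tag{14}$$
$$|\langle f\rangle-\langle f\rangle_c|\lesssim_f m^2+|u(K,0)-u_c|+|t|.\tag{15}$$

Write $W=W_{\rm odd}+W_{\rm even}$ and put $C=\ell(W_{\rm odd})/\langle W\rangle_c$. Equations (12) and (14), with (b), prove (1) and the stated formula for $C$. Summing (1) over $r$ proves (2), because a fixed ball contributes $O(1)$ while $\chi\to\infty$.

Section III shows that
$$u(K,0)-u_c=o(|t|^{1/2}).\tag{16}$$
Together with (12) and (15), this gives
$$\langle W\rangle/\langle W\rangle_c=1+Cm+o(m+|t|^{1/2}).$$
Taking the logarithm proves (3). The last statement of the theorem follows from $m\gtrsim|t|^{1/2}$ for $t\le0$.

The theorem is unchanged if $W$ depends smoothly on $K$ and $h$. The barrier then acquires a term $O(|t|+h)$, and $h\le m/\chi=o(m)$ by GHS.

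### F. Scaling functions and amplitude ratios

A core that favours plus spins has $C>0$. Indeed, let $W$ be increasing and nonconstant. Conditioning on $\sigma_y$ and using FKG gives
$$\langle W;\sigma_r\rangle_c\ge\langle W;\sigma_y\rangle_c\,G_c(r-y).$$
Thus $C\ge\langle W;\sigma_y\rangle_c/\langle W\rangle_c$, which is positive when $W$ depends on $\sigma_y$.

If the equation of state has the scaling form $m\simeq|t|^\beta\mathcal M_\pm(h/|t|^{\beta\delta})$, then $\beta\le\frac12$ by (a), and (3) gives
$$Y_\pm=-C\,\mathcal M_\pm.$$
In particular $Y_+(0)=0$. The $t^{1/2}$ variation found in mean-field theory at $h=0$, $t>0$ [3] is absent.

For $C\ne0$, the following consequences need no scaling form.

* The barriers in the two coexisting phases move in opposite directions:
$$\frac{\Delta F^*_{+}-\Delta F_c^*}{\Delta F^*_{-}-\Delta F_c^*}\to-1.$$
The critical point is therefore not a local minimum along $h=0$. By (3), it is not one along the critical isotherm either.
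* For $t\le0$, the core drops out of the combination
$$\frac{\Delta F_c^*-\Delta F^*}{m^*}=[1+o(1)]\,\frac m\chi.\tag{17}$$
* The ratio of the sizes at $+|t|$ and $-|t|$ is asymptotic to the ratio of the susceptibilities, as predicted in Ref. [1].

## III. Coupling of the nucleus to the energy density

We now prove (16). In $d=2$ it follows from Onsager's solution, which gives $O(|t\ln|t||)$ [21]. For $d\ge3$, the main step is to show that
$$\Delta u:=u(K,h)-u(K,0)=o(h^{2/5})\qquad\text{as }(K,h)\to(K_c,0),\ K\le K_c.\tag{18}$$

In $d=3$, take the largest $R$ with $h_R\ge h$. Then $h>h_{R+1}\ge h_R/8$, so (e) gives
$$m(K_c,h)^5\lesssim[Rg(R)]^3\,h.$$
Thus $m(K_c,h)\lesssim h^{1/5}$ for every $d\ge3$. If $d\ge4$, or if $d=3$ and $Rg(R)\to0$, then $m(K_c,h)=o(h^{1/5})$, and (13) proves (18).

Otherwise $d=3$, and (b) and (c) give $\chi_r\gtrsim r^2$ for all $r$. In the bound $\chi_{qr}\le\chi_r+|\Lambda_{qr}|g(r)$, take $q$ to be a large constant. Since $\chi_r\lesssim r^2$, this yields
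$$g(r)\asymp1/r.\tag{19}$$
Subsections A and B prove (18) in this remaining case.

### A. Critical energy correlations

Define
$$\kappa_j=2^{-j}\sum_{2^j<|y|\le2^{j+1}}\langle\varepsilon_0;\varepsilon_y\rangle_c.$$
These numbers are nonnegative, and are bounded by Lebowitz's inequality and (c). We show that they tend to zero.

Work on a torus at $K_c$, with $h>0$. Equation (8) gives $\mathbb E\langle\varepsilon_0\rangle_D=\langle\varepsilon_0\rangle_h-m^2$. Hence
$$\mathbb E\big[\langle\varepsilon_0\rangle_0-\langle\varepsilon_0\rangle_D\big]\le m^2.\tag{20}$$
Put $I_y=\mathbf 1[y\notin D]$. Equations (4) and (5), with $o=x=\mathfrak g$, give
$$\mathbb EI_y=m^2,\qquad \mathbb EI_yI_z\le2m^2\langle\sigma_y\sigma_z\rangle_h.$$

Let $0\le\theta(y)\le K_c$ have finite support outside $\Lambda_2$. For $0\le\tau\le1$, let $\langle\cdot\rangle^\tau$ be the zero-field state in which the coupling of each edge $\{y,y+e_2\}$ is reduced by $\tau\theta(y)I_y$. These couplings are at least those of $D$, so
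$$\langle\varepsilon_0\rangle_0-\langle\varepsilon_0\rangle_D\ge\int_0^1d\tau\sum_y\theta(y)I_y\,\langle\varepsilon_0;\varepsilon_y\rangle^\tau.\tag{21}$$

The covariance in (21) is a fourth cumulant plus two products of pair correlations. By (d), weakening the couplings can only raise the cumulant. By Lebowitz's inequality, it lowers $S_0(p,q)$ by at most
$$\sum_z\theta(z)I_z\big[S_0(p,z)S_0(z+e_2,q)+S_0(p,z+e_2)S_0(z,q)\big].$$

Insert these bounds in (21), average, use (20) and divide by $m^2$. Let the torus grow and $h\to0$. Unit shifts change $G_c$ by a bounded factor, so for a constant $c_1$ independent of $\theta$,
$$\sum_y\theta(y)\langle\varepsilon_0;\varepsilon_y\rangle_c\le1+c_1\sum_{y,z}\theta(y)\theta(z)G_c(y)G_c(z)G_c(y-z)^2.\tag{22}$$

Choose $\theta=\zeta\kappa_j2^{-j}$ on the $j$th shell, for $1\le j\le J$, with $\zeta>0$ small. The left side of (22) is $\zeta\sum_{j\le J}\kappa_j^2$. Since $G_c(x)\lesssim1/|x|$, shells $i\le j$ contribute $O(\zeta^2\kappa_i\kappa_j2^{i-j})$ to the double sum. Therefore
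$$(\zeta-c_2\zeta^2)\sum_{j\le J}\kappa_j^2\le1,$$
with $c_2$ independent of $J$. It follows that $\sum_j\kappa_j^2<\infty$, and so
$$\sum_{R\le|y|\le8R}\langle\varepsilon_0;\varepsilon_y\rangle_c=o(R).\tag{23}$$

### B. The energy shift in a field

Return to the measures $M^{A,B}$, on a large torus with $K\le K_c$. Take $p\in\Lambda_{R-1}$ and $q=p+e_2$. Switching gives
$$\Delta u=M^{pq,\emptyset}[p\not\leftrightarrow q].$$
Form $N_p$ and $N_q$ with the weights $a$ of Section II C. We bound the three terms arising from
$$1\le4N_pN_q+4(N_p-1)^2+4(N_q-1)^2.$$

Factorising over $\mathcal C(p)=T\not\ni q$ removes the source $q$ at the price of a factor $\langle\sigma_q\rangle_{T^c,h}\le m$. By (11), the second term therefore contributes at most $m^2[O(1/k)+o(1)]$. So does the third.

For the first term, take distinct $y,z$ in the support of $a$. Switch the pairs $p,y$ and $q,z$. Then remove the sources $z$ and $y$ of the first current, by factorising over $\mathcal C(p)$ and $\mathcal C(q)$ in turn. This gives
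$$M^{pq,\emptyset}[y\leftrightarrow p,\ z\leftrightarrow q,\ p\not\leftrightarrow q]\le m^2\,M^{\emptyset,pqyz}[p\not\leftrightarrow q].$$
Switching $p,q$ shows that
$$M^{\emptyset,pqyz}[p\not\leftrightarrow q]=\langle\varepsilon_p\sigma_y\sigma_z\rangle_0-\langle\varepsilon_p\rangle_hS_0(y,z)+M^{pq,yz}[p\not\leftrightarrow q].$$
In the last term, one of $\mathcal C(p)$ and $\mathcal C(q)$ misses both $y$ and $z$. Factorising over that cluster bounds the term by $2m^2$. The whole expression is thus at most $\langle\varepsilon_p;\sigma_y\sigma_z\rangle_0+2m^2$.

Put $X=\sum_ya(y)\sigma_y$, and let $\bar\varepsilon$ be the average of $\varepsilon_p$ over $p\in\Lambda_{R-1}$. Since $\Delta u$ does not depend on $p$, we have shown that
$$\limsup\frac{\Delta u}{m^2}\le4\langle\bar\varepsilon;X^2\rangle_c+O(1/k).\tag{24}$$

Let $\vartheta$ be reflection in the plane $y_1=2R$, which separates the supports of $\bar\varepsilon$ and $X$. Reflection positivity and Lebowitz's inequality give
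$$\langle\bar\varepsilon;X^2\rangle_c\le\langle\bar\varepsilon;\vartheta\bar\varepsilon\rangle_c^{1/2}\langle X^4\rangle_c^{1/2}\le\sqrt3\,\langle\bar\varepsilon;\vartheta\bar\varepsilon\rangle_c^{1/2}\langle X^2\rangle_c.$$
By (23), $\langle\bar\varepsilon;\vartheta\bar\varepsilon\rangle_c=o(R^{-2})$.

Under (19), every power of two is good if $c_0$ is large enough. We can then choose the scales with $L_k\lesssim_kR$, so that
$$\langle X^2\rangle_c=\sum_ya(y)\psi(y)\lesssim1/g(L_k)\lesssim_kR.$$
Let $R\to\infty$ and then $k\to\infty$ in (24). The result is $\Delta u=o(m^2)$. Since $m\le m(K_c,h)\lesssim h^{1/5}$, this completes the proof of (18).

### C. From the field to the temperature

Fix $0<\zeta\le1$, and define $h$ by $|K-K_c|=\zeta h^{4/5}$. We bound the specific heat at this field, for couplings between $K$ and $K_c$. Derivatives are taken on even tori, and the integrated bounds pass to infinite volume.

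First we bound $m$, by the extrapolation argument used in Ref. [11]. Suppose $K>K_c$ and put $\mu=m(K,h)$. Equation (13) gives $\partial_Km\le2d\,m\chi$. Along the line $(K-\tau,\,h+2d\mu\tau)$ we therefore have $dm/d\tau\ge2d\chi(\mu-m)$, so $m$ stays at least $\mu$. At the end of the line,
$$\mu^5\le m\big(K_c,\,h+2d\mu(K-K_c)\big)^5\lesssim h+\mu h^{4/5}.$$
Thus $\mu\lesssim h^{1/5}$. By monotonicity in the coupling, for either sign of $K-K_c$ we have
$$m\lesssim h^{1/5},\qquad\chi\le m/h\lesssim h^{-4/5}$$
throughout the interval.

Next, for four distinct sites, switching gives
$$\langle\sigma_x\sigma_y;\sigma_p\sigma_q\rangle=\tilde M^{xypq,\emptyset}[x\not\leftrightarrow y].$$
The sources then lie in two clusters, at least one of which misses the ghost. Factorising over that cluster bounds the covariance by four terms of the form $G(x-p)[G(y-q)+m^2]$.

As in Sokal's bound on the specific heat [22], the estimate $\hat G(p)\lesssim\min(h^{-4/5},|p|^{-2})$ gives $\sum_xG(x)^2\lesssim h^{-2/5}$ for $d\ge3$. Consequently
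$$\partial_Ku\lesssim1+\sum_xG(x)^2+m^2\chi\lesssim h^{-2/5},$$
and so $|u(K,h)-u(K_c,h)|\lesssim\zeta h^{2/5}$, with a constant independent of $\zeta$.

Let $K_-<K_+$ be the two numbers $K$ and $K_c$. By Griffiths' inequalities and (18),
$$0\le u(K_+,0)-u(K_-,0)\le[u(K_+,h)-u(K_-,h)]+[u(K_-,h)-u(K_-,0)]\le[O(\zeta)+o(1)]\,h^{2/5}.$$
Since $h^{2/5}=\zeta^{-1/2}|K-K_c|^{1/2}$,
$$\limsup_{K\to K_c}\frac{|u(K,0)-u_c|}{|K-K_c|^{1/2}}\lesssim\zeta^{1/2}.$$
Letting $\zeta\to0$ proves (16), and with it the theorem. ∎

A core that is invariant under spin reversal has $C=0$. For such a core, (15) and (16) give the stronger bound
$$\Delta F^*-\Delta F^*_c=O(m^2)+o(|t|^{1/2}).$$

## IV. Conclusion

Near the Ising critical point, a finite core enters the leading behaviour of the nucleus through a single number $C$. The profile is $CG$, the size is $C\chi$, and the barrier is lowered by $Cm$. When $C\ne0$, the barrier keeps falling past the critical point, into the phase that the core prefers. Equation (17) relates this fall to the size of the nucleus with no adjustable parameter, and could be tested in simulation.

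The proof covers the nearest-neighbour Ising model, or lattice gas, with a core of fixed size. Its application to real solutions rests on universality. We have not obtained rates of convergence, nor the exponent $1-\alpha$ expected for symmetric cores. In three dimensions, Eq. (3) uses the recent estimate (e), while Eqs. (1) and (2) do not.
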